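\documentclass{article}

\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\PP}{\mathrm{PP}}
\newcommand{\vodd}{v_{\mathrm{odd}}}

\title{Short Proofs of Decomposition Bounds\\ for Partition Polytopes and Odd-Covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Borgwardt, Dvo\v{r}\'ak, Frederickson, Nix, and Yoo showed that the partition polytope with cluster sizes $\kappa_1\geq\dots\geq\kappa_n$ has diameter at most $\kappa_1+\lceil\kappa_2/2\rceil$. They also showed that an Eulerian graph of maximum degree $\Delta$ is a symmetric difference of at most $\lceil 3\Delta/4\rceil$ cycles, and of at most as many paths.

We give short, self-contained proofs of both results, and of their bound for paths in graphs that are not Eulerian. All three proofs use the same decomposition into layers around one distinguished vertex. The diameter bound comes out in the sharper form $\max\{\kappa_1,\kappa_2+\lceil\kappa_1/2\rceil\}$.
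\end{abstract}

\section{Introduction}

Many questions in graph theory ask for the fewest paths, cycles, or linear forests into which the edges of a graph can be split. The linear arboricity problem of Akiyama, Exoo, and Harary~\cite{AHE} is a well-known example. Borgwardt, Dvo\v{r}\'ak, Frederickson, Nix, and Yoo~\cite{BDFNY} studied two relaxations in which a piece may use edges outside the graph, provided that other pieces undo them. The first governs the diameters of partition polytopes (Section~\ref{sec:intropp}), and the second is the odd-cover problem for paths and cycles (Section~\ref{sec:introodd}).

We reprove the upper bounds of~\cite{BDFNY} for both problems, at full strength, by simpler arguments. Apart from the standard description of the vertices and edges of a partition polytope, we rely only on the matching theorems of K\H{o}nig and Hall.

\medskip
\noindent\textbf{Notation.}
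Graphs are simple and are identified with their edge sets. Digraphs may have loops and parallel arcs. We call a graph \emph{Eulerian} if all its degrees are even, and a digraph \emph{Eulerian} if in-degree equals out-degree at each vertex; neither has to be connected. A \emph{polycycle} is a vertex-disjoint union of cycles, and a \emph{linear forest} is a vertex-disjoint union of paths. The \emph{endpoints} of a linear forest are its vertices of degree one. By the \emph{sum} of graphs we mean their symmetric difference, written $\oplus$. For a graph $G$, let $\Delta(G)$ be its maximum degree, let $\Delta_e(G)=2\lceil\Delta(G)/2\rceil$, and let $\vodd(G)$ count its vertices of odd degree.

\subsection{Diameters of partition polytopes}\label{sec:intropp}

Let $m=\kappa_1+\dots+\kappa_n$. The \emph{partition polytope} $\PP(\kappa_1,\dots,\kappa_n)$ consists of the nonnegative $n\times m$ matrices with row sums $\kappa_1,\dots,\kappa_n$ and all column sums equal to $1$. Its vertices are the assignments of $m$ items to $n$ clusters in which cluster $i$ receives $\kappa_i$ items. Its \emph{diameter} is that of its graph of vertices and edges.

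When every $\kappa_i$ is $1$, the diameter is at most $2$, by a theorem of Balinski and Russakoff~\cite{BR}. For $\kappa_1\geq\dots\geq\kappa_n$, Borgwardt~\cite{B} proved the bound $\kappa_1+\kappa_2$, and \cite[Theorem~1.1]{BDFNY} lowered it to $\kappa_1+\lceil\kappa_2/2\rceil$. We obtain the latter in the following form.

\begin{theorem}\label{thm:pp}
For $n\geq2$ and integers $\kappa_1\geq\dots\geq\kappa_n\geq0$, the diameter of $\PP(\kappa_1,\dots,\kappa_n)$ is at most
\[
\max\{\kappa_1,\ \kappa_2+\lceil\kappa_1/2\rceil\}\ \leq\ \kappa_1+\lceil\kappa_2/2\rceil .
\]
\end{theorem}

As in~\cite{BDFNY}, the saving comes from handling two layers of items in three steps, and our three steps are in substance those of \cite[Lemma~3.1]{BDFNY}. The simplification is to route every step through the largest cluster and to follow the items themselves. Each step is then read off directly. We need no translation into products of permutations, no identity between such products, and no separate case for disjoint layers. The last two steps also form a lemma of their own, close to a double-move of Borgwardt and Viss~\cite[Section~2]{BV}. That lemma takes care of the surplus items of the largest cluster, which gives the sharper bound.

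\subsection{Odd-covers of graphs}\label{sec:introodd}

A \emph{path} (resp.\ \emph{cycle}) \emph{odd-cover} of a graph $G$ is a set of paths (resp.\ cycles) of the complete graph on $V(G)$ whose sum is $G$. These covers were introduced in~\cite{BBCFRY}, where it was shown that $\max\{\vodd(G)/2,\Delta_e(G)\}$ paths always suffice, as do $\Delta(G)$ cycles when $G$ is Eulerian. The improvements in~\cite{BDFNY} rest on the case of maximum degree four.

\begin{theorem}[{\cite[Theorem~1.4]{BDFNY}}]\label{thm:four}
An Eulerian graph of maximum degree at most $4$ has a cycle odd-cover and a path odd-cover with at most three members each.
\end{theorem}

The next statement contains Theorems~1.5 and~4.4 of~\cite{BDFNY}. The first bound in part~(a) is slightly sharper than the one given there.

\begin{theorem}\label{thm:general}
Let $G$ be a graph, and let $d_1\geq d_2$ be its two largest degrees.
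\begin{enumerate}[label=(\alph*),nosep]
\item If $G$ is Eulerian, then it has a cycle odd-cover of size at most
\[
\max\{d_1/2,\ d_2/2+\lceil d_1/4\rceil\}\ \leq\ d_1/2+\lceil d_2/4\rceil\ \leq\ \lceil 3\Delta(G)/4\rceil.
\]
\item $G$ has a path odd-cover of size at most
\[
\max\left\{\frac{\vodd(G)}{2},\ \left\lceil\frac{\vodd(G)/2+3\Delta_e(G)}{4}\right\rceil\right\}.
\]
For Eulerian $G$, this equals $\lceil3\Delta(G)/4\rceil$.
\end{enumerate}
\end{theorem}

We keep the plan of~\cite{BDFNY} for Theorem~\ref{thm:four}. The graph is split into three linear forests as in~\cite{AHE}, a parity is adjusted, and the forests are completed by doubled edges as in~\cite{BBCFRY}. Three changes remove most of the work.
\begin{itemize}[nosep]
\item We start from two polycycles with as few components as possible. Every choice of one edge per component then gives three linear forests, and a single two-edge path controls the parity.
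\item One completion lemma serves for both paths and cycles. It allows two of the forests to have no common endpoint, and this makes the analysis of overlapping cycles in \cite[Lemmas~4.13 and~4.14]{BDFNY} unnecessary.
\item We join the vertices of odd degree to a new vertex, so that Theorem~\ref{thm:general}(b) follows from Theorem~\ref{thm:four} by a count. This replaces the three technical lemmas that~\cite{BDFNY} imports from~\cite{BBCFRY}, along with the five subcases in which they are used.
\end{itemize}

\medskip
\noindent\textbf{Outline.}
Section~\ref{sec:prelim} sets up the decomposition into layers. Theorem~\ref{thm:pp} is proved in Section~\ref{sec:pp}, and Theorems~\ref{thm:four} and~\ref{thm:general} in Section~\ref{sec:odd}. Section~\ref{sec:end} holds a closing remark.

\section{Preliminaries}\label{sec:prelim}

K\H{o}nig's theorem says that a $k$-regular bipartite multigraph splits into $k$ perfect matchings. Hall's theorem says that a finite family of sets has distinct representatives if, for every $r$, any $r$ of the sets together contain at least $r$ elements.

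\subsection{Edge walks in the partition polytope}

An \emph{exchange} selects distinct clusters $c_1,\dots,c_r$ and one item in each, and passes the item in $c_i$ to $c_{i+1}$, where $c_{r+1}=c_1$. For $r=1$ it does nothing. Two distinct vertices of the partition polytope are adjacent if and only if they differ by one exchange~\cite{KW,B}.

Fix a target assignment, and draw each item as an arc from its current cluster to its target cluster. This is the clustering difference graph of~\cite{B}. It is Eulerian, and cluster $i$ has out-degree $\kappa_i$. An item is \emph{delivered} when its arc is a loop. The \emph{cost} of a set of items is the least number of exchanges that deliver all of them and move no other item. A directed cycle costs at most $1$, and a union of disjoint sets of items costs at most the sum of their costs.

\subsection{Decompositions into layers}

A \emph{layer} with \emph{hub} $h$ is an Eulerian digraph in which every vertex other than $h$ has out-degree at most $1$. It is therefore made up of directed cycles, no two of which share a vertex other than $h$. The cycles through $h$ are its \emph{petals}, and a petal may be a loop. The other cycles of length at least $2$ are its \emph{rings}. Loops away from $h$ play no role and are ignored.

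The next lemma is Petersen's $2$-factor argument~\cite{P}, combined with the vertex splitting familiar from equitable edge-colorings~\cite{dW}.

\begin{lemma}\label{lem:layers}
Let $G$ be an Eulerian digraph with a vertex $h$ of out-degree $K$, and suppose that all other out-degrees are at most $k$, where $k\geq1$. Then $G$ decomposes into $k$ layers with hub $h$, each having $\lfloor K/k\rfloor$ or $\lceil K/k\rceil$ petals.
\end{lemma}

\begin{proof}
Split $h$ into $\lceil K/k\rceil$ vertices, sharing out its arcs so that each has in-degree and out-degree $k$, except that the last may have a smaller common value. Add dummy loops until all in-degrees and out-degrees are $k$. Applied to the bipartite multigraph of tails and heads, K\H{o}nig's theorem splits the arcs into $k$ classes, each entering and leaving every vertex exactly once. Now discard the dummy loops and identify the copies of $h$. Each class becomes a layer with at most one petal for the last copy, and exactly one for each copy that needed no dummy loop.
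\end{proof}

The lemma applies to Eulerian graphs too: orient the edges along a decomposition into cycles, and forget the orientation afterwards. We use the words layer, hub, and petal in this setting as well. In particular, an Eulerian graph of maximum degree at most $4$ decomposes into two polycycles.

The following count will be used in both settings.

\begin{lemma}\label{lem:count}
Suppose that $K\geq k$ in Lemma~\ref{lem:layers}. Charge $\max\{j,2\}$ for a single layer with $j\geq1$ petals, and charge $3$ for a pair of layers with one petal each. Then the $k$ layers can be grouped so that the total charge is at most $\max\{K,k+\lceil K/2\rceil\}$.
\end{lemma}

\begin{proof}
If $K\geq2k$, then every layer has at least two petals, and the total is $K$. Otherwise $K-k$ layers have two petals and $2k-K$ have one. Pairing as many of the latter as possible gives the total $2(K-k)+\lceil3(2k-K)/2\rceil=k+\lceil K/2\rceil$.
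\end{proof}

\subsection{Decomposing layers}

We recall the usual way of stringing disjoint cycles together, first for items~\cite{BR,B}. Let $C_0,\dots,C_t$ be vertex-disjoint directed cycles of items. Choose a vertex $x_i$ on each $C_i$, and put $x_{t+1}=x_0$. The \emph{sweep at $x_0,\dots,x_t$} sends each item of these cycles to its target, except that the item bound for $x_i$ goes to $x_{i+1}$. This is a single exchange: it runs along $C_0$ from $x_0$, then along $C_1$ from $x_1$, and so on. Afterwards the exceptional items form the directed cycle
\begin{equation}\label{eq:sweep}
x_0\to x_t\to\dots\to x_1\to x_0 .
\end{equation}

The undirected counterpart is as follows; compare~\cite{BBCFRY} and \cite[Lemma~2.6]{BDFNY}. Here and below, paths and cycles use only vertices of the graph being covered. Since repeated terms cancel, a sum of at most $t$ paths or cycles gives an odd-cover of size at most $t$.

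\begin{lemma}\label{lem:two}
\leavevmode
\begin{enumerate}[label=(\alph*),nosep]
\item A graph of maximum degree at most $2$ with $j$ path components is a sum of at most $\max\{j,2\}$ paths.
\item An undirected layer with $j\geq1$ petals is a sum of at most $\max\{j,2\}$ cycles. In particular, a polycycle is a sum of at most two cycles.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $j>2$, set aside $j-2$ of the path components. List the components of the remaining graph $H$ as $C_1,\dots,C_t$, so that only $C_1$ and $C_t$ can be paths. If $C_i$ is a path, call its endpoints $u_i,v_i$. If it is a cycle, delete an edge $u_iv_i$ from it. Adding the edges $v_iu_{i+1}$ for $i<t$ produces a path $P$. Then $H\oplus P$ consists of the added and deleted edges, so it is a possibly empty subpath of $u_1v_1u_2v_2\dots u_tv_t$.

(b) Delete the hub, apply (a), and join both endpoints of each nonempty path to the hub. The sum of the resulting cycles is Eulerian and agrees with the layer away from the hub, so it equals the layer. In a polycycle, any vertex can serve as the hub.
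\end{proof}

\section{Bounds on diameters of partition polytopes}\label{sec:pp}

We must show that the charges in Lemma~\ref{lem:count} are upper bounds on costs. The one observation needed is that a sweep may take a different item out of the hub.

\begin{lemma}\label{lem:switch}
Let $H$ be a layer of items with a single petal, whose arc leaving the hub is $h\to b$. Choose vertices $x_1,\dots,x_t$, one on each ring of $H$. Let $W$ be a directed cycle of other items that passes through $h$, and suppose that $W-h$ avoids $b,x_1,\dots,x_t$. Then $H\cup W$ costs at most $2$.
\end{lemma}

\begin{proof}
Let $h\to c$ be the arc of $W$ leaving $h$. Sweep $H$ at $x_0=b,x_1,\dots,x_t$, but move the item $h\to c$ in place of the item $h\to b$; both lie in $h$. The item bound for $c$ lands in $x_1$, and the item bound for $b$ stays in $h$. What remains to be delivered is
\[
h\to b\to x_t\to\dots\to x_1\to c\to\dots\to h,
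\]
where the part from $c$ to $h$ follows $W$. By hypothesis this is a directed cycle, once we drop the initial loop in the case $b=h$. A second exchange delivers it.
\end{proof}

\begin{lemma}\label{lem:costs}
A layer of items with $j\geq1$ petals costs at most $\max\{j,2\}$. Two layers of distinct items, with the same hub and one petal each, together cost at most $3$.
\end{lemma}

\begin{proof}
If $j=1$, sweep the layer and then deliver the cycle~\eqref{eq:sweep}. If $j\geq2$, deliver $j-2$ petals one at a time, and apply Lemma~\ref{lem:switch} with one of the last two petals as $W$.

Now let $H'$ and $H$ be layers with one petal each, and let $h\to b$ be the arc of $H$ leaving the hub. Consider the family formed by $\{b\}$ and the vertex sets of the rings of both layers. Any $r$ of these sets have total size at least $2r-1$. No vertex lies in more than two of them, since $b$ is on no ring of $H$. Hence any $r$ of them cover at least $r$ vertices, and Hall's theorem gives distinct representatives. Sweep $H'$ at $h$ and the representatives of its rings. This leaves a directed cycle $W$ on exactly those vertices, and Lemma~\ref{lem:switch} delivers $H\cup W$ in two more exchanges.
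\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pp}]
If $\kappa_2=0$, the polytope is a point. Otherwise, take the clustering difference graph of any two assignments, with cluster $1$ as the hub, $K=\kappa_1$, and $k=\kappa_2$. By Lemmas~\ref{lem:layers}, \ref{lem:count}, and~\ref{lem:costs}, it costs at most $\max\{\kappa_1,\kappa_2+\lceil\kappa_1/2\rceil\}$. This is at most $\kappa_1+\lceil\kappa_2/2\rceil$ because $\kappa_2+\kappa_1/2\leq\kappa_1+\kappa_2/2$.
\end{proof}

\section{Bounds on path and cycle odd-covers}\label{sec:odd}

We first show when three linear forests can be completed to three cycles or three paths, and how to find such forests in a graph of maximum degree four. Cycles are then treated in Section~\ref{sec:cycles} and paths in Section~\ref{sec:paths}.

\subsection{Completing linear forest decompositions}

Suppose that an Eulerian graph $G$ is decomposed into linear forests $F_1,F_2,F_3$. Throughout this subsection, $\{i,j,k\}=\{1,2,3\}$. Following~\cite{BDFNY}, let $R_{ij}$ be the set of common endpoints of $F_i$ and $F_j$. As all degrees are even, each vertex is an endpoint of none of the forests or of exactly two. So $R_{ij}$ and $R_{ik}$ partition the endpoints of $F_i$, and the three numbers $|R_{ij}|$ have the same parity. Call $F_i$ \emph{linked} if one of $R_{ij},R_{ik}$ is empty, or if some component of $F_i$ has an endpoint in each of them.

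\begin{lemma}\label{lem:complete}
\leavevmode
\begin{enumerate}[label=(\alph*),nosep]
\item If $|R_{12}|$ is even and all three forests are linked, then $G$ is a sum of at most three cycles.
\item If $|R_{12}|$ is odd, then $G$ is a sum of three paths.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Pair up the vertices of each $R_{ij}$ by a matching $N_{ij}$ of new edges. Let $Z_i$ be the $2$-regular multigraph obtained by adding $N_{ij}$ and $N_{ik}$ to $F_i$. Each new edge is used twice, so $Z_1,Z_2,Z_3$ sum to $G$ modulo $2$. Choose the matchings to minimize the total number of components of the $Z_i$.

Suppose that edges $uu',ww'\in N_{ij}$ lie in different components of $Z_i$. We may replace them by $uw,u'w'$ or by $uw',u'w$. Either replacement merges two components of $Z_i$ and leaves $Z_k$ unchanged. In $Z_j$, the two edges lie either on different cycles, which are merged, or on the same cycle, which remains a single cycle under one of the two replacements. This contradicts minimality.

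Thus $N_{ij}$ lies within one component of $Z_i$, and so does $N_{ik}$. Every component of $Z_i$ contains a new edge, and $F_i$ is linked, so $Z_i$ is connected. It is therefore a cycle, unless it is empty or a pair of parallel edges, in which case it contributes nothing to the sum.

(b) Add a triangle on three new vertices, and give one of its edges to each forest. Each $R_{ij}$ gains one vertex, and each $F_i$ is linked by its new edge. The proof of (a) now gives three cycles. Each contains exactly two of the new vertices, and these are adjacent on it. Deleting the new vertices leaves three paths with sum $G$.
\end{proof}

Now let $G$ be Eulerian with $\Delta(G)\leq4$. Among all decompositions of $G$ into two polycycles $H_1,H_2$, fix one with the least total number of components. A \emph{transversal} of $H_1$ or $H_2$ is a matching consisting of one edge from each of its components.

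\begin{lemma}\label{lem:acyclic}
If $M_1$ and $M_2$ are transversals of $H_1$ and $H_2$, then $M_1\cup M_2$ is a linear forest.
\end{lemma}

\begin{proof}
Otherwise it contains a cycle $Q$, which alternates between $M_1$ and $M_2$ and has at least two edges from each. Passing from $H_1$ to $H_1\oplus Q$ opens each component that has an edge in $Q$, and joins the resulting paths into one cycle. The same holds for $H_2$. So $H_1\oplus Q$ and $H_2\oplus Q$ are polycycles that decompose $G$ and have fewer components, a contradiction.
\end{proof}

Every pair of transversals therefore decomposes $G$ into the linear forests
\begin{equation}\label{eq:forests}
F_1=H_1\setminus M_1,\qquad F_2=H_2\setminus M_2,\qquad F_3=M_1\cup M_2 .
\end{equation}
For these forests,
\[
R_{12}=V(M_1)\cap V(M_2),\qquad R_{13}=V(M_1)\setminus V(M_2),\qquad R_{23}=V(M_2)\setminus V(M_1).
\]
The parity is controlled by a cycle with edges of both parities, as in~\cite{BDFNY}. One such cycle is easy to arrange.

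\begin{lemma}\label{lem:parity}
If $G$ has a vertex $x$ of degree $4$, then the transversals can be chosen to give $|R_{12}|$ either parity. If another vertex $v$ of degree $4$ lies in a different component from $x$ in both $H_1$ and $H_2$, then we may also require $v\in R_{12}$.
\end{lemma}

\begin{proof}
Take a path $xwy$ in $H_2$, and note that $y\neq v$. On any cycle, each vertex other than $y$ lies on an edge that misses $y$. So we can choose $M_1$ to cover $x$ (and $v$) but not $y$. Choose the edges of $M_2$ in the components of $H_2$ not containing $x$ (covering $v$). The edge $xw$ has exactly one more end in $V(M_1)$ than $wy$ has. Completing $M_2$ with one or the other therefore gives both parities.
\end{proof}

\subsection{Cycle odd-covers}\label{sec:cycles}

\begin{proof}[Proof of Theorem~\ref{thm:four} for cycles]
Suppose that one component of $H_1$ or $H_2$ contains all vertices of degree $4$. Removing its edges leaves a polycycle, and Lemma~\ref{lem:two}(b) finishes the proof. Otherwise, regard each vertex of degree $4$ as an edge between the two components that contain it. This bipartite multigraph is not a star, so it has two disjoint edges $x$ and $v$. By Lemma~\ref{lem:parity}, we can choose the forests~\eqref{eq:forests} with $|R_{12}|$ even and positive. The components of $F_3$ are paths that alternate between $M_1$ and $M_2$.

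\begin{description}
\item[Case 1: Some component of $F_3$ has even length.]
This path has one endpoint in $R_{13}$, the other in $R_{23}$, and its inner vertices in $R_{12}$. In particular $F_3$ is linked. For $i=1,2$, one of its two end edges lies in $M_i$ and joins $R_{i3}$ to $R_{12}$. The rest of the cycle of $H_i$ through that edge is a component of $F_i$ with the same two endpoints, so $F_i$ is linked. Lemma~\ref{lem:complete}(a) applies.

\item[Case 2: Every component of $F_3$ has odd length.]
We shift edges between the forests, in the manner of~\cite{AHE}. For $i=1,2$, let $E_i$ consist of the second, fourth, \dots\ edges of those components of $F_3$ that begin and end with an edge of $M_i$. Put
\[
F_1'=F_1\cup E_1,\qquad F_2'=F_2\cup E_2,\qquad F_3'=F_3\setminus(E_1\cup E_2).
\]
Since $V(E_i)\subseteq V(M_i)$, the graph $F_i'$ is a subdivision of $M_i\cup E_i\subseteq F_3$, with each edge of $M_i$ replaced by the rest of its cycle. So $F_i'$ is a linear forest, and its set of endpoints is $V(M_i)\setminus V(E_i)$.

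The forest $F_3'$ is a matching that covers $V(M_1)\cup V(M_2)$. Hence every endpoint of $F_1'$ or $F_2'$ is an endpoint of $F_3'$. It follows that $F_1'$ and $F_2'$ have no common endpoint, so the parity is even and both are linked. Finally, as $R_{12}\neq\emptyset$, some component of $F_3$ has at least three edges. Its first edge is a component of $F_3'$ that joins an endpoint of $F_1'$ to an endpoint of $F_2'$. So $F_3'$ is linked too, and Lemma~\ref{lem:complete}(a) applies. \qedhere
\end{description}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}(a)]
We may assume that $G$ has an edge. Apply Lemma~\ref{lem:layers} with a vertex of degree $d_1$ as the hub, $K=d_1/2$, and $k=d_2/2$. By Lemma~\ref{lem:two}(b), a layer with $j\geq1$ petals is a sum of at most $\max\{j,2\}$ cycles. Two layers with one petal each form an Eulerian graph of maximum degree $4$, which is a sum of at most three cycles. Lemma~\ref{lem:count} gives the first bound, and the other two follow from $d_2\leq d_1$.
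\end{proof}

\subsection{Path odd-covers}\label{sec:paths}

\begin{proof}[Proof of Theorem~\ref{thm:four} for paths]
If $G$ has no vertex of degree $4$, use Lemma~\ref{lem:two}(a). Otherwise make $|R_{12}|$ odd by Lemma~\ref{lem:parity}, and use Lemma~\ref{lem:complete}(b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}(b)]
Put $s=\vodd(G)/2$ and $k=\Delta_e(G)/2$; we may assume that $k\geq1$. Join a new vertex $h$ to all vertices of odd degree. The resulting graph is Eulerian, $h$ has degree $2s$, and all other degrees are at most $2k$. Lemma~\ref{lem:layers} splits it into $k$ layers with hub $h$ and with $s$ petals in total. By Lemma~\ref{lem:two}(a), deleting $h$ from a layer with $j$ petals leaves a sum of at most $\max\{j,2\}$ paths. If $s\geq2k$, then every layer has $j\geq2$, so $s$ paths suffice.

Suppose that $s<2k$, so that every layer has at most two petals. Arrange the layers that have petals into $g=\lceil s/2\rceil$ groups. Each layer with two petals is a group by itself, and the layers with one petal are paired, with possibly one left alone. After $h$ is deleted, a group with a single layer is a sum of at most two paths. A group with two layers is a sum of at most three cycles by Theorem~\ref{thm:four}. At least two of these cycles pass through $h$, since $h$ has degree $4$ in the group. Deleting $h$ thus leaves two paths and at most one further path or cycle.

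Each group has now used up one layer and two paths. Every other layer is accounted for by at most one path or polycycle, since a layer with no petal is itself a polycycle. So $G$ is a sum of at most $2g$ paths and at most $k-g$ further graphs, each a path or a polycycle. Any one of these further graphs is a sum of at most two paths. Any two of them together are a sum of at most three paths: use Theorem~\ref{thm:four} on their sum if both are polycycles, and Lemma~\ref{lem:two}(a) otherwise. The total number of paths is at most
\[
2g+\left\lceil\frac{3(k-g)}2\right\rceil=\left\lceil\frac{3k+\lceil s/2\rceil}{2}\right\rceil=\left\lceil\frac{s+6k}{4}\right\rceil,
\]
which is the required bound.
\end{proof}

\section{Concluding remark}\label{sec:end}

The bound in Theorem~\ref{thm:pp} is exact when $2\kappa_2\leq\kappa_1\leq\kappa_2+\dots+\kappa_n$. In this range it equals $\kappa_1$, and there are two assignments whose first clusters are disjoint. An exchange takes at most one item out of a cluster, so these assignments are at distance at least $\kappa_1$.

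The authors of~\cite{BDFNY} ask whether their two problems fit into a common framework. Lemmas~\ref{lem:layers} and~\ref{lem:count} give part of an answer, since they reduce the diameter bound and the cycle odd-cover bound to the same two statements about layers. The statement about a pair of layers still has different proofs in the two settings, and we do not know a single argument that covers both.

\begin{thebibliography}{9}

\bibitem{AHE}
J.~Akiyama, G.~Exoo, and F.~Harary.
Covering and packing in graphs IV: Linear arboricity.
\emph{Networks} 11 (1981), 69--72.

\bibitem{BR}
M.~L. Balinski and A.~Russakoff.
On the assignment polytope.
\emph{SIAM Review} 16 (1974), 516--525.

\bibitem{B}
S.~Borgwardt.
On the diameter of partition polytopes and vertex-disjoint cycle cover.
\emph{Mathematical Programming} 141 (2013), 1--20.

\bibitem{BBCFRY}
S.~Borgwardt, C.~Buchanan, E.~Culver, B.~Frederickson, P.~Rombach, and Y.~Yoo.
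Path odd-covers of graphs.
arXiv:2306.06487, 2023.

\bibitem{BDFNY}
S.~Borgwardt, Z.~Dvo\v{r}\'ak, B.~Frederickson, A.~Nix, and Y.~Yoo.
Improved decomposition bounds for partition polytopes and odd-covers.
arXiv:2507.12748, 2025.

\bibitem{BV}
S.~Borgwardt and C.~Viss.
Constructing clustering transformations.
arXiv:1904.05406, 2019.

\bibitem{KW}
V.~Klee and C.~Witzgall.
Facets and vertices of transportation polytopes.
In \emph{Mathematics of the Decision Sciences, Part 1}, American Mathematical Society, 1968, 257--282.

\bibitem{P}
J.~Petersen.
Die Theorie der regul\"aren graphs.
\emph{Acta Mathematica} 15 (1891), 193--220.

\bibitem{dW}
D.~de Werra.
Equitable colorations of graphs.
\emph{Revue fran\c{c}aise d'informatique et de recherche op\'erationnelle} 5 (1971), 3--8.

\end{thebibliography}

\end{document}
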